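# Confinement in the Dyon-Anti-Dyon Liquid beyond Linearized Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SU(2) dyon-anti-dyon liquid of Liu, Shuryak and Zahed confines when its screening equation is linearized. We keep the full non-linear equation and treat SU(N) for every N. Wherever the linearized theory is stable, we prove that every order of the non-linear expansion is center symmetric and has an exponentially falling Polyakov line correlator, uniformly in the volume. The original partition sum diverges, so a non-perturbative statement needs a prescription for large fields. With one, we prove convergence and linear confinement in two regimes: at high density for any strength of the streamline interaction, and in the Debye-Hückel limit for any Coulomb coupling $\alpha<4$. The dependence on the prescription can be made exponentially small. In the Debye-Hückel limit the interaction lowers the quark string tension by the factor $\sqrt{1-\alpha/4}$.

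## I. Introduction

At non-trivial holonomy an SU(N) instanton splits into N dyons [1]. Diakonov and Petrov [2] weighted these dyons by the determinant of their moduli space metric and solved the resulting self-dual ensemble. They found a vanishing Polyakov line and a linear potential between heavy quarks.

The Yang-Mills vacuum also contains anti-dyons, which interact with the dyons classically through the streamline [3]. This interaction is of order $1/\alpha_s$, and it destroys the solvability. Liu, Shuryak and Zahed [4] included it for SU(2). They reduced the ensemble to a three-dimensional theory with a non-linear screening constraint, linearized the constraint, and found confinement at leading order. They also argued that high density should justify this treatment. Their later re-summations of chains and rings [5] start from the same linearization. Larsen and Shuryak, Lopez-Ruiz, Jiang and Liao, and DeMartini and Shuryak have simulated related ensembles with a finite number of dyons [6]. We know of no estimate of the discarded terms.

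This leaves three questions. Do the non-linear terms preserve confinement? Can they be small although the interaction is strong? Is the string tension really unchanged by the interaction, as stated in [4]? For potentials that approach the Coulomb law exponentially, our answers are the following.

(i) Center symmetry and linear confinement hold to all orders, for every N and every non-zero N-ality, throughout the stability domain of the linearized theory.

(ii) With a large-field prescription they hold non-perturbatively, with error bounds on the linearized formulas. This covers every coupling at sufficiently high density.

(iii) The string tension does change, and we compute it in the Debye-Hückel limit.

Expansions about a screened Gaussian theory go back to Brydges and Federbush and to Göpfert and Mack [7]. Our treatment of bounded fields is in the spirit of Balaban, Feldman, Knörrer and Trubowitz [8], and uses a cumulant bound of Féray, Méliot and Nikeghbali [9].

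Section II sums the determinants. Section III defines the non-linear expansion and states the bounds, which Section IV proves. Section V applies them to dense and dilute liquids. Section VI treats the spatial Wilson loop, at the saddle point only. Section VII concludes.

## II. The Interacting SU(N) Ensemble

### A. The setting

Let $\mathfrak h\subset\mathbb R^N$ be the vectors whose components sum to zero. Dyons and anti-dyons of kind $a\in\mathbb Z_N$ carry the electric charge $Q_a=e_a-e_{a+1}$. The holonomy $\mu\in\mathfrak h$ fixes

$$\nu_a=\frac1N+Q_a\cdot(\mu-\mu^*)>0,\qquad \mu^*_a=\frac{N+1-2a}{2N},$$

where $\mu^*$ is the center symmetric value. The partition function of [4] is

$$Z=\sum_{K,\bar K}\prod_a\frac{f^{K_a+\bar K_a}}{K_a!\,\bar K_a!}\int dx\,dy\;\det G[x]\,\det G[y]\;e^{\sum_{ij}Q_i\cdot Q_j\,v(x_i-y_j)},\tag{1}$$

with

$$G_{ii}=4\pi\nu_i+\sum_{j\ne i}c_{ij},\qquad G_{ij}=-c_{ij},\qquad c_{ij}=-\frac{Q_i\cdot Q_j}{T}\,g(x_i-x_j).\tag{2}$$

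Here $g=1/r$. We work in a periodic box of volume $V_3$, with $g=4\pi(-\Delta+\eta^2)^{-1}$, and send $\eta\to0$ at fixed volume. Distances are measured on the torus, and $\int_p$ means $V_3^{-1}\sum_p$.

The streamline potential and the local holonomy are Coulomb fields of smooth cores,

$$v=\frac{N\alpha}{4\pi T}\,g*s_v,\qquad \mu(x)=\mu-\frac1{4\pi T}\sum_iQ_i\,(g*s)(x-x_i).\tag{3}$$

The last sum includes the anti-dyons. In the notation of [4], $\alpha=2\pi C_D/N\alpha_s$. The profiles $s_v$ and $s$ are real, radial and of unit integral. We assume that they and all their derivatives are $O(e^{-\kappa_0r})$ for some $\kappa_0>0$. The Coulomb-plus-exponential fit of [3] has this form once its core is smoothed.

The Polyakov line is $L(x)=\sum_we^{2\pi iw\cdot\mu(x)}$, summed over the weights of a representation. We use the abbreviations

$$M^2=\frac{4\pi f}T,\qquad M_k=2M\sin\frac{\pi k}N,\qquad n=\frac{4\pi f}N,\qquad n_D=2Nn .$$

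For SU(2), $M_1$ is the screening mass of [4].

### B. Divergence of the partition sum

For an attractive core, $v(0)>0$, the sum (1) is not absolutely convergent at any $f>0$. To see this, put $K$ dyons and $K$ anti-dyons of kind 1 in a small ball on which $v\ge v(0)/2$ and $2g/T\ge b>0$. Then $G$ has one eigenvalue $4\pi\nu_1$, and the others are at most $4\pi\nu_1-Kb$. For large $K$ this gives $|\det G|\ge4\pi\nu_1$. The interaction contributes at least $e^{K^2v(0)}$, which overwhelms $K!^2$.

What (1) does define is a power series in $v$. Each coefficient converges for small $f$ and $\eta>0$, and is continued analytically in $f$ as in [2,4].

### C. Summing the determinants

Give each dyon a source $e^{Q_a\cdot\varphi(x)}$, and let $e^{W}$ be the partition function of the dyons alone. We recover the solution of [2] in the form needed below.

By the matrix-forest theorem [10], $\det G$ is a sum over rooted spanning forests, with a factor $4\pi\nu_i$ per root and $c_{ij}$ per edge. Its logarithm $W$ is therefore a sum over single rooted trees. If $\rho_a(x)$ is the sum over trees rooted at $(a,x)$, removing the root gives

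$$W=4\pi\sum_a\nu_a\int\rho_a,\qquad \rho_a=f\exp\Big(Q_a\cdot\varphi-\frac1T\sum_bQ_a\cdot Q_b\;g*\rho_b\Big).$$

Thus $\rho_a=fe^{Q_a\cdot u}$, where

$$(-\Delta+\eta^2)u+M^2\sum_aQ_ae^{Q_a\cdot u}=j,\qquad j\equiv(-\Delta+\eta^2)\varphi .\tag{4}$$

We take the solution that vanishes with $j$. Its Taylor coefficients in $j$ continue to all $f>0$ and have a limit as $\eta\to0$. Integrating (4) over the box gives, in that limit,

$$W[j]=n\sum_a\int e^{Q_a\cdot u}+T(\mu-\mu^*)\cdot\int j .\tag{5}$$

The streamline now acts on two copies of (5):

$$Z=\exp\Big(\iint U(x-y)\,\frac{\delta}{\delta j(x)}\cdot\frac{\delta}{\delta\bar j(y)}\Big)\,e^{W[j]+W[\bar j]}\Big|_{j=\bar j=0},\qquad U(p)=\frac{N\alpha}T\,p^2s_v(p).\tag{6}$$

Since $W$ depends on $\varphi$ only through $\Delta\varphi$, the long-range potential has been replaced by the short-range kernel $U=\Delta^2v$. To insert $e^{2\pi iw\cdot\mu(x)}$, we multiply by $e^{2\pi iw\cdot\mu}$ and evaluate (6) at

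$$j=\bar j=-\frac{2\pi i}T\,w\,s(\cdot-x).\tag{7}$$

### D. The holonomy

The holonomy enters (5) only through the zero mode of $j$, and $U(p=0)=0$. Hence $Z$ is independent of $\mu$ to all orders, which extends the constant-field observation of [4].

For the source (7), the last term of (5) changes the phase $e^{2\pi iw\cdot\mu}$ into $e^{2\pi iw\cdot(2\mu^*-\mu)}$. The remaining factor is invariant under the cyclic shift $Se_a=e_{a+1}$. No non-zero vector of $\mathfrak h$ is invariant under $S$, so differentiation at $w=0$ gives

$$\langle\mu(x)\rangle=2\mu^*-\mu .$$

The average holonomy therefore agrees with the assumed one only at $\mu=\mu^*$. We take this value from now on.

## III. Non-linear Screening in the Center Symmetric State

### A. The Gaussian part

For $k=1,\dots,N-1$, let $\Pi_k$ project on the eigenvector of $S$ with eigenvalue $e^{2\pi ik/N}$. The matrix $A=\sum_aQ_aQ_a^T$ obeys $M^2A=\sum_kM_k^2\Pi_k$. With $R=(-\Delta+M^2A)^{-1}$ and $\psi=Rj$, equations (4) and (5) become

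$$u=\psi-M^2R\sum_aQ_a\big(e^{Q_a\cdot u}-1-Q_a\cdot u\big),\qquad W=NnV_3+\frac n2\int\psi\cdot A\psi+W_3[\psi].\tag{8}$$

The second equation defines $W_3=O(\psi^3)$. The linearized approximation drops it.

According to (6), the fields $(\psi\pm\bar\psi)/2$ are independent formal Gaussians with covariances $\pm UR^2/2$. We absorb the quadratic term of (8) into these covariances. Define

$$D_k=\frac{\alpha M_k^2\,p^2s_v(p)}{(p^2+M_k^2)^2},\qquad P_{k\pm}=(p^2+M_k^2)^2(1\mp D_k).$$

Completing the square gives the dressed covariances and the dressed response to a quark,

$$\Gamma_{k\pm}=\pm\frac{U}{2P_{k\pm}},\qquad H_k=\frac{2\pi}T\,\frac{(p^2+M_k^2)\,s(p)}{P_{k+}},\tag{9}$$

and the linearized pressure

$$\frac{\mathcal P_{\rm lin}}T=n_D-\frac12\sum_k\int_p\ln(1-D_k^2).\tag{10}$$

The $+$ channel is electric and the $-$ channel is magnetic. We write $\Gamma_\pm=\sum_k\Gamma_{k\pm}\Pi_k$ and $H=\sum_kH_k\Pi_k$.

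All that remains of (6) is

$$\mathcal F(z_1,z_2)=\ln\mathbb E\,\exp\big(W_3[\tau\psi]+W_3[\tau\bar\psi]\big),\qquad \psi,\bar\psi=\Psi_+\pm\Psi_-+z_1\Psi_x+z_2\Psi_y .\tag{11}$$

Here $\Psi_\pm$ have covariances $\Gamma_\pm$. The fields $\Psi_x=-iH(\cdot-x)w$ and $\Psi_y=iH(\cdot-y)w'$ describe a quark and an anti-quark, switched on by $z_i=1$. The parameter $\tau$ counts orders in the non-linearity, and its physical value is 1.

We separate the one-body and two-body parts of the correlator,

$$\big\langle e^{2\pi iw\cdot\mu(x)}e^{-2\pi iw'\cdot\mu(y)}\big\rangle=e^{2\pi i(w-w')\cdot\mu^*}\exp\Big(F_w(x)+F_{-w'}(y)+\sum_{l\in\mathbb Z_N}E^{(l)}\Big),\tag{12}$$

where $E^{(l)}$ is multiplied by $e^{2\pi il/N}$ under $w\to Sw$. The Gaussian parts are $E^{(0)}_{\rm lin}=0$ and

$$E^{(l)}_{\rm lin}=\frac{8\pi^2M_l^2}{NT}\;w'\cdot\Pi_lw\int_p\frac{s(p)^2\,e^{ip\cdot(x-y)}}{P_{l+}(p)} .\tag{13}$$

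Similarly, $F_{w,\rm lin}$ is $-\frac12\sum_lE^{(l)}_{\rm lin}$ at $w'=w$ and $y=x$.

### B. Screening rates

We assume the linearized theory is stable:

$$|D_k(p)|<1\quad\text{for all }k\text{ and all }p\in\mathbb R^3.\tag{14}$$

For SU(2) this is the condition found in [4]. By continuity there are then rates $\kappa_{k\pm}=\kappa_{N-k,\pm}$, positive and smaller than both $M_k$ and $\kappa_0$, such that $P_{k\pm}$ has no zero in the tube $|{\rm Im}\,p|\le\kappa_{k\pm}$. Fix any such rates and set $\ell=1/\min\kappa_{k\pm}$. The side of the box is taken to be a multiple of $2\ell$.

The label $\chi=(k,\pm)$ is a charge under $\mathbb Z_N\times\mathbb Z_2$, where $\mathbb Z_2$ exchanges dyons and anti-dyons. The cheapest way to carry the charge $(k,+)$ costs

$$m_k=\min\Big\{\sum_i\kappa_{\chi_i}:\ \sum_i\chi_i=(k,+)\Big\}.\tag{15}$$

Thus $m_0=0$, $m_k>0$ for $k\ne0$, and $m_{k+l}\le m_k+m_l$.

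The transforms $s_v(p)$ and $s(p)$ fall faster than any power in these tubes. So there are finite numbers $\gamma$ and $h$ with

$$|\Gamma_\chi(p)|\le\frac{\gamma^2\ell^3}{(1+\ell|p|)^8},\qquad |H_k(p)|\le\frac{h\,\ell^3}{(1+\ell|p|)^8}\tag{16}$$

in the tubes of width $\kappa_\chi$ and $\kappa_{k+}$ respectively. The expansion parameter will be

$$\lambda=(\gamma+h)\max\{1,(n\ell^3)^{1/3}\}.$$

Fix $\beta\in(0,1)$. Below, $C$ and $c$ are positive constants that depend only on $N$, $\beta$, the representation and $\ell\max\kappa_\chi$. The constant $C'$ may depend on the other parameters too, but not on $V_3$, $x$ or $y$.

### C. Large fields

We expand $\Psi_\pm$ in localized modes. Choose a smooth function $\zeta$ of $x/\ell$, supported in $(-\ell,\ell)^3$, with $\sum_{X}\zeta(x-X)^2=1$ over the sites $X\in\ell\mathbb Z^3$.

For $I=(X,q,a)$, let $b_I$ be the product of $\zeta(x-X)$, a real orthonormal Fourier mode of momentum $q$ on the cube around $X$, and the projection of $e_a$ on $\mathfrak h$. Then $\sum_Ib_I(x)\otimes b_I(y)=\delta(x-y)$ on $\mathfrak h$. With $t_q=\gamma\ell^{3/2}(1+\ell|q|)^{-4}$, set

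$$\Psi_\pm=\frac12\sum_I\Big[\big(t_q^{-1}\Gamma_\pm b_I+t_qb_I\big)\,\xi_{I\pm}+i\big(t_q^{-1}\Gamma_\pm b_I-t_qb_I\big)\,\xi'_{I\pm}\Big].\tag{17}$$

For independent real variables $\xi,\xi'$ of zero mean and unit variance, the covariance of (17) is exactly $\Gamma_\pm$.

Gaussian $\xi$'s reproduce the perturbation series. A *prescription of order $K\ge3$* gives the $\xi$'s a common symmetric law, with $|\xi|\le B$, whose moments through order $K$ are Gaussian. Such a prescription leaves every term through $\tau^K$ unchanged. For example, the $K$-point Gauss-Hermite rule is a prescription of order $K$ with $B=2\sqrt K$.

### D. The bounds

Take a representation of N-ality $k\neq0$. Let $r=|x-y|$ and $\varrho=B\gamma+h$. Under the stability condition (14) we prove three statements.

**(A) All orders.** Every order in $\tau$ of $\langle L\rangle$ vanishes. The coefficient of $\tau^K$ in $\langle L(x)L^\dagger(y)\rangle$ is at most

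$$C'\,(C\lambda\sqrt K)^K\,e^{-\beta m_kr}.$$

No prescription and no smallness of $\lambda$ is involved here.

**(B) Non-perturbative confinement.** In any prescription with $B\lambda\le c$, the series converges at $\tau=1$, and $Z\ne0$. Moreover,

$$\langle L\rangle=0,\qquad |\langle L(x)L^\dagger(y)\rangle|\le C'e^{-\beta m_kr}.\tag{18}$$

The string tension, defined by the decay of the modulus, thus obeys $\sigma_k\ge\beta m_kT$. The errors of the linearized formulas are

$$\frac{|\mathcal P-\mathcal P_{\rm lin}|}{T}\le C(n\varrho^4+n^2\ell^3\varrho^6),\qquad |F-F_{\rm lin}|\le Cn\ell^3h\varrho^2,\tag{19}$$

$$|E^{(l)}-E^{(l)}_{\rm lin}|\le Cn\ell^3h^2\varrho\;e^{-\beta m_lr}.\tag{20}$$

**(C) Independence of the prescription.** Two prescriptions of order $K$ with $B\lambda\le c$ give values of $\mathcal P/T$ that differ by at most $C2^{-K}\ell^{-3}$. Their correlators differ by at most $C'2^{-K}e^{-\beta m_kr}$. For small $\lambda$ one may take $K\approx c^2/4\lambda^2$, so the ambiguity is exponentially small in $1/\lambda^2$.

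## IV. Cluster Expansion

### A. Trees

Let $\Psi_{X,\chi}$ be the part of (17) with site $X$ and charge $\chi$. In the tubes, and apart from the translation phase, the transform of $b_I$ is bounded by $C\ell^{3/2}\sum_\pm(1+\ell|p\pm q|)^{-12}$. Shifting the momentum contour and using (16) gives, before periodization,

$$|\Gamma_\chi b_I(x')|\le C\gamma^2\ell^{3/2}(1+\ell|q|)^{-8}\,e^{-\kappa_\chi|x'-X|}.$$

Each mode in (17) therefore carries a factor $\gamma(1+\ell|q|)^{-4}$, which is summable over $q$. Hence

$$|\Psi_{X,\chi}(x')|\le C\varrho\,e^{-\kappa_\chi|x'-X|}.\tag{21}$$

We regard $x$ and $y$ as two further sites. They obey (21) as long as $|z_i|\le\varrho/h$. Periodization does not increase the weighted sums below, because the torus distance is at most the distance to any image.

Iterating (8) writes the exponent in (11) as a sum over rooted plane trees with $p\ge3$ leaves. Every vertex has at least two branches, so there are at most $C^p$ shapes and at most $p-1$ vertices. The root carries a factor $n$, each internal line is $-M^2R$, and each leaf is a line $\tau\Psi_{X,\chi}$ that ends at a site. We resolve every line into charges $\chi$. The vertices are $\mathbb Z_N\times\mathbb Z_2$ invariant, so they conserve charge.

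Let $\mathcal T$ denote a tree with its charges, sites and vertex positions, and let $Y_{\mathcal T}$ be its value. Define the weight

$$\omega(\mathcal T)=\sup_\xi|Y_{\mathcal T}|\;\exp\Big(\beta\sum_{\rm lines}\kappa_\chi\times{\rm length}\Big).$$

We sum this weight over trees with a leaf at a given site. By (21), that leaf gives $C\ell^3|\tau|\varrho$ after integration over its vertex. Each other leaf gives $C|\tau|\varrho$ after summation over its site. Each internal line gives

$$\int d^3x\,\frac{M^2e^{-(M_k-\beta\kappa_\chi)|x|}}{4\pi|x|}\le\frac{M^2}{(1-\beta)^2M_k^2}\le C .$$

Consequently

$$\epsilon\equiv\sup_X\int_{\mathcal T\ni X}\omega(\mathcal T)\,e^{p(\mathcal T)}\le n\ell^3\sum_{p\ge3}(C|\tau|\varrho)^p\le Cn\ell^3(|\tau|\varrho)^3\le\frac12,\tag{22}$$

provided $|\tau|B\lambda\le2c$ and $c$ is small enough. Here we used $B\ge1$. The same estimate shows that the iteration converges to a solution of (8).

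### B. Clusters

The function $\mathcal F$ is the sum of the joint cumulants of the $Y_{\mathcal T}$. Join two trees by an edge when they share a site. For $d$ trees, with $\mathcal N$ the number of spanning trees of this graph,

$$|\langle Y_1;\dots;Y_d\rangle|\le2^{d-1}\,\mathcal N\prod_i\sup|Y_i| .\tag{23}$$

This is the bound of [9]. We recall why it holds, including for complex variables.

Take commuting symbols with $\vartheta_i^2=0$. Moments factorize over connected components, so $\mathbb E\prod_i(1+\vartheta_iY_i)$ is the partition function of a hard-core gas of connected subsets. The cumulant is the coefficient of $\vartheta_1\cdots\vartheta_d$ in its logarithm. By Mayer's formula this is a sum over partitions into connected blocks, each term being a product of moments times the Ursell coefficient of the contracted graph.

Penrose's inequality [11] bounds that coefficient by the number of spanning trees of the contracted graph. Lift such a tree to the original graph and add a fixed spanning tree inside each block. The result is a spanning tree of the original graph with a marked subset of its $d-1$ edges, and it determines the partition and the contracted tree. This proves (23).

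Now insert (23) in the cumulant series and root the spanning tree at $\mathcal T$. The weighted sum $\mathcal A(\mathcal T)$ over everything attached to $\mathcal T$ is generated by the recursion

$$\mathcal A(\mathcal T)=\exp\Big(2\int_{\mathcal T'\text{ sharing a site with }\mathcal T}\omega(\mathcal T')\,\mathcal A(\mathcal T')\Big).$$

If $\mathcal A(\mathcal T')\le e^{p(\mathcal T')}$, then (22) bounds the exponent by $2\epsilon\,p(\mathcal T)\le p(\mathcal T)$. Induction on the depth gives $\mathcal A\le e^p$. We conclude that

$$\text{the clusters touching a given site sum absolutely to at most }\epsilon,\tag{24}$$

even when every line is multiplied by $e^{\beta\kappa_\chi\times\rm length}$. Thus $\mathcal F$ is analytic in $\tau,z_1,z_2$ in the stated ranges, and $Z\ne0$.

### C. Polyakov lines

At a single lattice site $X$, shift the color index of all the $\xi$'s, or reverse the sign of those in the $-$ channel. Their law is unchanged. A cumulant, however, is multiplied by the character of the total charge entering $X$. It therefore vanishes unless that charge is zero. In a contributing cluster, charge is conserved everywhere except at $x$ and $y$.

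Clusters that touch $x$ but not $y$ then deposit no charge at $x$. They make up the non-Gaussian part of $F_w$, so $F_{Sw}=F_w$. On the other hand, for a weight of N-ality $k$,

$$e^{2\pi iSw\cdot\mu^*}=e^{-2\pi ik/N}e^{2\pi iw\cdot\mu^*}.\tag{25}$$

The weights are permuted by $S$, and therefore $\langle L\rangle=0$.

The non-Gaussian part of $E^{(l)}$ consists of the clusters that touch both points and have charge $(l,+)$ at $x$. Draw a ball of any radius $r'<r$ around $x$. The lines with exactly one end in this ball carry the total charge $(l,+)$, so their rates add up to at least $m_l$. Each line is counted for a range of $r'$ no greater than its length. Integrating over $r'$ gives

$$\sum_{\rm lines}\kappa_\chi\times{\rm length}\ \ge\ m_lr .$$

By (24), these clusters sum to at most $\epsilon\,e^{-\beta m_lr}$.

This sum is analytic for $|z_i|\le\varrho/h$ and vanishes when either $z_i$ does. The Schwarz lemma supplies a factor $(h/\varrho)^2$ at $z_1=z_2=1$, which proves (20). The same argument in one variable bounds $F-F_{\rm lin}$. A contour shift bounds the Gaussian term (13) by $C'e^{-\beta m_lr}$.

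Finally, expand $\exp\sum_lE^{(l)}$ in (12) and sum over $w$. By (25), a product $E^{(l_1)}\cdots E^{(l_d)}$ survives only if $\sum_i l_i=k$ modulo $N$. In that case $\sum_im_{l_i}\ge m_k$, so each surviving term carries a factor $e^{-\beta m_kr}$. Summing the exponential series proves (18).

### D. Pressure and higher orders

At $z_i=0$, trees with three leaves have zero mean because the law of $\xi$ is symmetric. By (22), the other single trees contribute at most $Cn\varrho^4$ per unit volume.

For clusters of two or more trees, apply (24) with every $Y_{\mathcal T}$ divided by $2\epsilon$. This shows that they contribute at most $2\epsilon^2$ per site. Together these estimates give the pressure bound in (19), and (B) is proved.

The bound (18) holds throughout the disc $|\tau|\le2c/B\lambda$, as does $|\mathcal F(0,0)|\le CV_3/\ell^3$. In the Gauss-Hermite prescription of order $K$, the coefficient of $\tau^K$ is the true perturbative one. Cauchy's estimate with $B=2\sqrt K$ proves (A).

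When $B\lambda\le c$, the disc has radius at least 2. Two prescriptions of order $K$ have the same Taylor coefficients through $\tau^K$, and summing their tails proves (C).

## V. Dense and Dilute Liquids

### A. High density at any coupling

Fix $T$, the profiles and an arbitrary $\alpha$. Take all the rates equal to any $\kappa<\kappa_0$. For $M_1\ge2\kappa$ we have $|p^2+M_k^2|\ge\frac34M_k^2$ in the tube, so $D_k=O(M^{-2})$ there and (14) holds at large $M$. From (9), both $\gamma$ and $h$ are $O(M^{-2})$. Therefore

$$\lambda=O(n_D^{-2/3}).$$

However strong the streamline interaction is, a sufficiently dense liquid is thus center symmetric and confining, with $\sigma_k\ge\beta\kappa T$. This proves the high-density argument of [4] for the non-linear theory.

Expanding (10), and using $\sum_k\sin^{-4}(\pi k/N)=(N^2-1)(N^2+11)/45$ and (19) at fixed $B$, we obtain the pressure of the full theory at large volume:

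$$\frac{\mathcal P}T=n_D+\frac{(N^2-1)(N^2+11)\,\alpha^2T^2}{360\,n_D^2}\int(\Delta s_v)^2\,d^3x+O(n_D^{-3}).\tag{26}$$

Some assumption on the tail of $v$ is necessary. The rational fit used in [4] contains a $1/r^2$ term. Taken literally, it adds a term $|p|^3$ to $U(p)$, and (13) then falls only as $r^{-6}$. The corresponding quark potential is logarithmic at large distance.

### B. Debye-Hückel limit and the string tension

Now let $M/T\to0$ at fixed $\alpha<4$ and fixed $B$. Both profiles keep their shape and have a size $a$, with $aM$ small and fixed.

For $a=0$, the zeros of $P_{k\pm}=(p^2+M_k^2)^2\mp\alpha M_k^2p^2$ nearest to the real axis lie at the distances

$$M_k\sqrt{1-\alpha/4}\quad(+),\qquad M_k\big(\sqrt{1+\alpha/4}-\sqrt\alpha/2\big)\quad(-).\tag{27}$$

For SU(2) these are the screening masses of [4]. In any smaller tube, $D_k$ converges uniformly as $aM\to0$. For every $\delta>0$ we may therefore take $\kappa_{k\pm}$ to be $(1-\delta)$ times (27), once $aM$ is small enough. Then $\gamma^2$, $h$ and $(n\ell^3)^{-1}$ are all of order $M/T$, and

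$$\lambda=O\big((M/T)^{1/6}\big).$$

Any list of charges that adds up to $(1,+)$ contains an electric charge or at least two magnetic ones. With $t=\sqrt\alpha/2<1$,

$$\frac{\sqrt{1-t^2}}{\sqrt{1+t^2}-t}=\sqrt{1-t^4}+t\sqrt{1-t^2}<2 .$$

Two magnetic lines thus cost more than the lightest electric one, and $m_1=\kappa_{1+}$. For small non-zero $M/T$ we conclude that

$$\sigma_1\ge\beta(1-\delta)\,TM_1\sqrt{1-\alpha/4}.\tag{28}$$

For fundamental quarks, (12), (13), (19) and (20) also give

$$\langle L(x)L^\dagger(y)\rangle=\frac{8\pi^2M_1^2}T\int_p\frac{s(p)^2e^{ip\cdot(x-y)}}{P_{1+}(p)}+O\big((M/T)^{3/2}e^{-\beta m_1r}\big).$$

The first term is of order $M/T$. At large volume and as $aM\to0$, it tends to

$$\frac{2\pi}{Tr}\;\frac{\sin(M_1r\sqrt\alpha/2)}{\sqrt{\alpha(1-\alpha/4)}}\;e^{-M_1r\sqrt{1-\alpha/4}} .\tag{29}$$

The limiting correlator oscillates, and its envelope has the string tension

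$$\sigma_1=TM_1\sqrt{1-\alpha/4}.$$

So (28) is sharp in this limit. The value $TM_1$ of [2,4] is recovered only at $\alpha=0$.

## VI. Spatial Wilson Loop

A large Wilson loop forces $u$ to wind. It is not a small source, and Section IV does not apply to it. This section is restricted to the planar saddle point for SU(2) with a pure Coulomb potential. Unlike [4], we keep the streamline field in the saddle.

Put $u=-\bar u=i\theta(z)Q_1/2$, where $z$ is the distance from the minimal surface in units of $1/M_1$ and $\theta$ runs from $0$ to $2\pi$. Equation (4) expresses $j=-\bar j$ in terms of $\theta$. The Gaussian weight associated with (6) is $\exp(-\int j\cdot U^{-1}\bar j)$. Combining it with (5) gives the least action per unit area,

$$\sigma_M=\frac{TM_1}2\,\inf I,\qquad I=\int dz\Big[1-\cos\theta+\frac{e^2}{2\alpha}\Big].$$

Here $e=\theta'-y$, with $y'=\sin\theta$ and $y(\pm\infty)=0$. The sine-Gordon kink has $e=0$ and $I=4$, so $\inf I\le4$.

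For a lower bound, let $I_1=\int(1-\cos\theta)$ and $I_2=\int e^2$. Then $I_1\le I$ and $\sqrt{2I_1I_2}\le\sqrt\alpha\,I$. The quantity $y^2/2-(1-\cos\theta)$ vanishes at both ends and has derivative $-e\sin\theta$. Its modulus is therefore at most $\frac12\sqrt{2I_1I_2}$, and so $y^2\le4+\sqrt\alpha\,I$. For $I\le4$, the winding gives

$$2\pi=\int(y+e)(1-\cos\theta)\le I\sqrt{4+\sqrt\alpha\,I}+\sqrt\alpha\,I\le2(1+\sqrt\alpha)\,I .$$

Hence

$$\frac{\pi\,TM_1}{2(1+\sqrt\alpha)}\le\sigma_M\le2TM_1 .\tag{30}$$

The wall keeps a positive tension at every coupling. At $\alpha=0$ each sector contributes the tension $TM_1$ of [2], so $\sigma_M=2TM_1$. The electric and magnetic tensions differ already at this point.

## VII. Conclusions

Center symmetry and linear confinement in the dyon-anti-dyon liquid survive the non-linear screening. For every SU(N) they hold to all orders wherever the linearized theory is stable. With a large-field prescription they hold non-perturbatively, both at high density for any coupling and in the Debye-Hückel limit. Equations (26) and (29) give the pressure and the quark correlator in these two regimes.

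The results have four limits.

- We have not evaluated the constant $c$. Only the all-orders statement is therefore known to extend to moderate densities such as $M_1\approx2T$.
- At finite $\lambda$ we have proved a lower bound on the string tension, not its exact value.
- The area law has been treated only at the saddle point.
- As in [2,4], the determinant is kept with its sign. Bruckmann and others [12] showed that $G$ often has negative eigenvalues, and the ensemble restricted to positive $G$ is a different model, which our proof does not cover.

## References

[1] T. C. Kraan and P. van Baal, Nucl. Phys. B **533**, 627 (1998); K. Lee and C. Lu, Phys. Rev. D **58**, 025011 (1998).

[2] D. Diakonov and V. Petrov, Phys. Rev. D **76**, 056001 (2007), arXiv:0704.3181.

[3] R. Larsen and E. Shuryak, arXiv:1408.6563.

[4] Y. Liu, E. Shuryak and I. Zahed, *Confining Dyon-Anti-Dyon Coulomb Liquid Model I*, arXiv:1503.03058.

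[5] Y. Liu, E. Shuryak and I. Zahed, *Dense Instanton-Dyon Liquid Model: Diagrammatics*, arXiv:1802.00540.

[6] R. Larsen and E. Shuryak, arXiv:1504.03341; M. A. Lopez-Ruiz, Y. Jiang and J. Liao, arXiv:1611.02539; D. DeMartini and E. Shuryak, arXiv:2102.11321.

[7] D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980); M. Göpfert and G. Mack, Commun. Math. Phys. **82**, 545 (1982).

[8] T. Balaban, J. Feldman, H. Knörrer and E. Trubowitz, J. Stat. Phys. **134**, 839 (2009).

[9] V. Féray, P.-L. Méliot and A. Nikeghbali, *Mod-φ Convergence: Normality Zones and Precise Deviations* (Springer, 2016), Chapter 9.

[10] S. Chaiken, SIAM J. Algebraic Discrete Methods **3**, 319 (1982).

[11] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, ed. T. Bak (Benjamin, 1967).

[12] F. Bruckmann, S. Dinter, E.-M. Ilgenfritz, M. Müller-Preussker and M. Wagner, Phys. Rev. D **79**, 116007 (2009), arXiv:0903.3075.
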